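\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{quoted}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{quoted}
\newtheorem*{restated}{}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Strength and partition rank of multilinear forms}
\author{Claude}
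\date{Autonomous unpublished manuscript}

\begin{abstract}
The strength of a multilinear form is the least number of products of two
homogeneous polynomials of positive degree which add up to it.  The partition
rank is the corresponding number when the two factors must be multilinear in
complementary sets of arguments.  The two ranks agree up to a factor depending
on the number $d$ of arguments.  We show that over every field this factor is
unbounded: it is at least $\frac14 d^{1/4}$.  There are also forms of strength
at most $n$ and partition rank greater than $n^{2}/12$ for arbitrarily large
$n$.

The examples are built from Pl\"ucker coordinates.  The Pl\"ucker relations
shorten their expansions into arbitrary products, while Chern classes on
varieties of direct sum decompositions rule out short multilinear expansions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{strength} $\str(T)$ of a homogeneous polynomial $T$ over a field $K$
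is the least $r$ for which one can write
\begin{equation}
\label{E:expansion}
T = f_{1}g_{1} + \cdots + f_{r}g_{r}
\end{equation}
with the $f_{i}$ and $g_{i}$ homogeneous of positive degree.  Schmidt
\cite{Schmidt} introduced it to count integer points on varieties, and it is
the basic invariant in Ananyan and Hochster's proof of Stillman's conjecture
\cite{AH}.  Suppose now that $T \colon U_{1} \times \cdots \times U_{d} \to K$
is multilinear.  We call $d$ its \emph{order}.  One may then require $f_{i}$ to
be multilinear in a nonempty proper subset of the $d$ arguments, and $g_{i}$ to
be multilinear in the others.  The least such $r$ is Naslund's \emph{partition
rank} $\prk(T)$ \cite{Naslund}.  Keeping only the multilinear part of each
product in \eqref{E:expansion} gives
\begin{equation}
\label{E:compare}
\str(T) \leq \prk(T) \leq \binom{d}{\lfloor d/2 \rfloor} \str(T).
\end{equation}
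So for fixed $d$ the two ranks are interchangeable, and theorems on strength
are often proved by passing to partition rank, as in \cite{LZ,BL}.

The dependence on $d$ is much less well understood.  Over an algebraically
closed field of characteristic zero, the strength is at most $d-1$ times the
codimension of the singular locus \cite{KLP}, whereas the constant in the
analogous theorem for partition rank \cite{CM} is exponential in $d$.  For the
$d \times d$ determinant, Lampert and Moshkovitz \cite{LM} showed that the
partition rank tends to infinity, but \eqref{E:compare} is too weak to carry
this over to strength, and they left that case as a conjecture.  Chen and Zhao
\cite{CZ} proved it by showing that both ranks equal $d$ when $d$ is prime.
For general $d$ they obtained $d - o(d)$ for the partition rank and a lower
bound of about $d^{0.475}$ for the strength.  Their \S 6 is devoted to the
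relation between the two ranks.

These discrepancies would disappear if the two ranks were equal, or equal up to
an absolute constant.  So let $C_{K}(d)$ be the supremum of $\prk(T)/\str(T)$
over the nonzero multilinear forms of order $d \geq 2$ over $K$.  As far as we
know, it has been open whether $C_{K}(d)$ is bounded.  In this paper we show
that it is not.  All the results hold over an arbitrary field.

We begin with an example which one can write down at once.

\begin{restated}[Theorem \ref{T:14}]
Let $P,P'$ be generic $7 \times 4$ matrices and $Q,Q'$ generic $7 \times 5$
matrices.  As a multilinear form in the $14$ rows, the determinant
\[
\Delta = \det \begin{pmatrix} P & Q & 0 \\ P' & 0 & Q' \end{pmatrix}
\]
has strength at most $3$ and partition rank $6$.
\end{restated}

The Laplace expansion of $\Delta$ along the first seven rows has six terms.  It
pairs two vectors $u,u' \in \Lambda^{2}K^{4}$, both of which lie on the Klein
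quadric $\Pf = 0$.  So up to sign we have $\Delta = \Pf(u+u')$, and this has
three terms.

To get an unbounded ratio we let many pairings share one vector space $V$ of
dimension $n$.  For $u_{1},\dots,u_{L} \in \Lambda^{c}V$ we consider
\begin{equation*}
\tag{\ref{E:T}}
T = \sum_{j=1}^{L} z_{j}\bigl( B_{j}A(u_{j})y_{j} \bigr).
\end{equation*}
Here $A(u_{j})$ is contraction with $u_{j}$, which takes values in $V$, and
$B_{j}$ is exterior multiplication on $V$ by all the $u_{i}$ with $i \neq j$.
The vectors $y = (y_{j})$ and $z = (z_{j})$ are two further arguments.  Each
summand is a sum of $n$ multilinear products, and different summands use
different partitions of the arguments.  When the $u_{i}$ are decomposable we
have $B_{j}A(u_{i}) = 0$ for $i \neq j$, and all $L$ summands merge into a
single sum of $n$ products which are not multilinear (Proposition
\ref{P:strength}).  We take each $u_{j}$ to be a decomposable $c$-vector whose
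coordinates are maximal minors of a generic matrix with $p$ rows, where $p$ is
a large prime.  This gives our main results.

\begin{restated}[Theorem \ref{T:order}]
Let $L \geq 3$, and let $p > L^{3}$ be a prime.  There is a multilinear form
$T$ of order $Lp+2$ with $\str(T) \leq 2L^{2}$ and $\prk(T) > L^{3}$.
\end{restated}

\begin{restated}[Corollary \ref{C:order}]
For every field $K$ and every $d \geq 2$ we have
$C_{K}(d) \geq \frac14 d^{1/4}$.
\end{restated}

If the order may be as large as we please, the gap becomes quadratic.

\begin{restated}[Theorem \ref{T:quadratic}]
For every $n \geq 12$ divisible by $6$ there is a multilinear form $T$ with
$\str(T) \leq n$ and $\prk(T) > n^{2}/12$.
\end{restated}

The work lies in the lower bounds.  The codimension of the singular locus is at
most twice the strength, so it cannot supply them.  Instead we choose one
factor from each product of a supposed short expansion, and we find a common
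zero of these factors at which $T$ does not vanish.  Two earlier ideas enter.
One is to remove terms by fixing some of the arguments, as in
\cite{Tao,Naslund,LM}.  The other, due to Chen and Zhao \cite{CZ}, is to
produce common zeros from a top Chern class in
$\CH^{*}(\mathrm{PGL}_{p})/p = \FF_{p}[h]/(h^{p})$, a ring computed by
Grothendieck's method \cite{Grothendieck}.  Their obstruction applies to
factors whose degree is prime to $p$, and it says nothing about factors such as
the minors themselves.  In \S\ref{S:zeros} we apply it fiberwise over a base
whose Chow ring takes care of the remaining factors.

The forms \eqref{E:T} are defined in \S\ref{S:forms}.  In \S\ref{S:criterion}
we reduce the lower bound to two statements about common zeros, and in
\S\S\ref{S:order}--\ref{S:quadratic} we prove the main results.  In
\S\ref{S:cancel} we show that expansions of the kind we use cannot give a gap
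which is more than quadratic.  We do not know whether the partition rank is
bounded by some function of the strength alone, nor where $C_{K}(d)$ lies
between Corollary \ref{C:order} and \eqref{E:compare}.

\section{Exterior algebra and Pl\"ucker maps}
\label{S:pluecker}

We fix our conventions and record the linear algebra which we will need.

All our forms have coefficients in the prime field, and so do all the
expansions which give our upper bounds.  The partition rank cannot increase
under a field extension.  So from now on we assume that $K$ is algebraically
closed.  A \emph{multilinear expansion} is an expansion \eqref{E:expansion} of
the type allowed in the definition of partition rank.  We will often use the
obvious fact that if one factor is chosen from each product, then $T$ vanishes
at every common zero of the chosen factors.

Let $V = K^{n}$, with basis $e_{1},\dots,e_{n}$ and induced basis $(e_{I})$ of
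the exterior algebra.  We count $0$ as a decomposable element of
$\Lambda^{c}V$.  For $\xi \in V^{*}$ let
$\iota_{\xi} \colon \Lambda^{c}V \to \Lambda^{c-1}V$ be the contraction, so that
$y(\iota_{\xi}u) = (\xi \wedge y)(u)$ for $y \in \Lambda^{c-1}V^{*}$.

\begin{lemma}
\label{L:wedge}
\textup{(a)} For $0 \neq w \in \Lambda^{k}V$ the map $u \mapsto u \wedge w$ on
$\Lambda^{c}V$ has rank at least $\binom{n-k}{c}$.

\textup{(b)} For $0 \neq \xi \in V^{*}$ the map $\iota_{\xi}$ on
$\Lambda^{c}V$ has rank $\binom{n-1}{c-1}$.
\end{lemma}

\begin{proof}
(a) Choose $J$ such that the coefficient $w_{J}$ of $e_{J}$ in $w$ is nonzero.
Let $u = \sum u_{I}e_{I}$ involve only sets $I$ disjoint from $J$.  For such an
$I$ the coefficient of $e_{I \cup J}$ in $u \wedge w$ is $\pm u_{I}w_{J}$.  So
the map is injective on a subspace of dimension $\binom{n-k}{c}$.

(b) The image is $\Lambda^{c-1}(\ker \xi)$.
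\end{proof}

\begin{definition}
\label{D:pluecker}
Let $p \geq c \geq 1$, and let $W = V \oplus K^{p-c}$.  The \emph{Pl\"ucker map}
$\pi \colon W^{p} \to \Lambda^{c}V$ sends $(x_{1},\dots,x_{p})$ to the component
of $x_{1} \wedge \cdots \wedge x_{p}$ in the direct summand
$\Lambda^{c}V \otimes \Lambda^{p-c}K^{p-c} = \Lambda^{c}V$ of $\Lambda^{p}W$.
\end{definition}

The map $\pi$ is multilinear and alternating.  Its coordinates are those
maximal minors of the matrix with rows $x_{1},\dots,x_{p}$ which use all of the
last $p-c$ columns.

\begin{lemma}
\label{L:pluecker}
\textup{(a)} Every value of $\pi$ is decomposable.

\textup{(b)} If $E \subset V$ has dimension $c$, and $x$ is a basis of
$E \oplus K^{p-c}$, then $\pi(x)$ is a generator of $\Lambda^{c}E$.
\end{lemma}

\begin{proof}
(a) The projections of the $x_{k}$ to $K^{p-c}$ satisfy at least $c$
independent linear relations.  Acting on the tuple $x$ by $\mathrm{SL}_{p}$
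does not change $\pi(x)$, so we may assume $x_{1},\dots,x_{c} \in V$.  Then
$\pi(x)$ is a multiple of $x_{1} \wedge \cdots \wedge x_{c}$.

(b) In this case $x_{1} \wedge \cdots \wedge x_{p}$ generates
$\Lambda^{c}E \otimes \Lambda^{p-c}K^{p-c}$.
\end{proof}

\section{Common zeros of multilinear forms}
\label{S:zeros}

In this section we prove the existence theorem on which all the lower bounds
depend.

Let $p$ be a prime and $W$ a vector space.  Consider vector variables
$x^{a}_{k} \in W$ for $1 \leq a \leq N$ and $1 \leq k \leq p$.  We call
$x^{a} = (x^{a}_{1},\dots,x^{a}_{p})$ the $a$-th \emph{group}.  Let $F$ be a
form, possibly zero, which is multilinear in a specified nonempty set of these
variables and independent of the others.  We say that $F$ is \emph{split} if
for some group this set contains some but not all of its members.  Otherwise
$F$ is \emph{unsplit}, and we write $S(F) \subset \{1,\dots,N\}$ for the
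nonempty set of groups which occur in it.

\begin{theorem}
\label{T:zeros}
Let $B$ be a smooth irreducible variety, let
$\cE_{1},\dots,\cE_{N} \subset W \otimes \OO_{B}$ be subbundles of rank $p$, and
write $\sigma_{a} = c_{1}(\cE_{a}^{\vee})$.  Let $F_{1},\dots,F_{R}$ be forms as
above.  Suppose that fewer than $p$ of them are split, and that
\begin{equation}
\label{E:beta}
\beta = \prod_{F_{i} \text{ unsplit}} \ \sum_{a \in S(F_{i})} \sigma_{a}
\end{equation}
is not a torsion element of the Chow ring $\CH^{*}(B)$.  Then there are a point
$b \in B$ and bases $x^{a}$ of the fibers $\cE_{a}(b)$ at which all the $F_{i}$
vanish.
\end{theorem}

We use the following standard facts about Chow rings of smooth varieties
\cite[\S\S 3.2, 3.3, 14.6, 14.7]{Fulton}, \cite[Theorem 8.3]{Gillet}.  A vector
bundle with a nowhere vanishing section has zero top Chern class.  Pullback to
a torsor under a vector bundle is an isomorphism.  The Chow ring of a
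Grassmannian bundle over $B$ is a free $\CH^{*}(B)$-module with a homogeneous
basis.  The Chow ring of a product of $N$ varieties of complete flags in
$K^{p}$ is the quotient of $\ZZ[t^{a}_{k}]$ by the elementary symmetric
polynomials in each of the $N$ sets $t^{a}_{1},\dots,t^{a}_{p}$, where the
$t^{a}_{k}$ are the first Chern classes of the duals of the successive
quotients.

By a \emph{tower} we mean a composition of Grassmannian bundles and torsors
under vector bundles.

\begin{lemma}
\label{L:tower}
Let $q \colon X \to B$ be a tower over a smooth irreducible variety.  Suppose
that $\zeta \in \CH^{*}(X)$ is homogeneous and has nonzero restriction to a
closed fiber, and that $\beta \in \CH^{*}(B)$ is not torsion.  Then
$\zeta \cdot q^{*}\beta$ is not torsion.
\end{lemma}

\begin{proof}
The module $\CH^{*}(X)$ has a homogeneous basis $(\epsilon_{\mu})$ over
$\CH^{*}(B)$.  Write $\zeta = \sum q^{*}(\zeta_{\mu})\epsilon_{\mu}$ with the
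$\zeta_{\mu}$ homogeneous.  Classes of positive degree on $B$ restrict to zero
on the fiber, so some $\zeta_{\mu}$ is a nonzero integer.  The coefficient of
$\epsilon_{\mu}$ in $\zeta \cdot q^{*}\beta$ is $\zeta_{\mu}\beta$, which is not
torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zeros}]
Let $q \colon X \to B$ parametrize decompositions
$\cE_{a}(b) = \ell^{a}_{1} \oplus \cdots \oplus \ell^{a}_{p}$ into lines, one
for each $a$.  Taking partial sums maps $X$ to the fiber product of the flag
bundles of the $\cE_{a}$.  One recovers $X$ by splitting the flags one step at
a time, and each step is a torsor under a vector bundle.  So $q$ is a tower,
and its fibers have the same Chow ring as a product of $N$ flag varieties.  Let
$\cL^{a}_{k}$ be the tautological line bundles on $X$, and let
$t^{a}_{k} = -c_{1}(\cL^{a}_{k})$.  We have
$\sum_{k} t^{a}_{k} = q^{*}\sigma_{a}$.

The form $F_{i}$ defines a section of the tensor product of the
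$(\cL^{a}_{k})^{\vee}$ for which $x^{a}_{k}$ occurs in $F_{i}$.  The first Chern
class $\tau_{i}$ of this line bundle is the sum of the corresponding
$t^{a}_{k}$.  It is enough to show that $\tau_{1} \cdots \tau_{R} \neq 0$.  For
then the sections have a common zero, and we can take the $x^{a}_{k}$ to be
generators of the lines $\ell^{a}_{k}$ at that point.

We have $\tau_{1} \cdots \tau_{R} = \zeta \cdot q^{*}\beta$, where $\zeta$ is
the product of the $\tau_{i}$ over the split forms.  By Lemma \ref{L:tower} it
remains to show that $\zeta$ is nonzero on a fiber $X_{b}$.  Let $m_{ia}$ be the
number of variables of the $a$-th group which occur in $F_{i}$.  If $F_{i}$ is
split, then $0 < m_{ia} < p$ for some $a$, so
$\sum_{a} m_{ia}\lambda_{a} = 0$ is a hyperplane in $\FF_{p}^{N}$.  Fewer than
$p$ hyperplanes contain fewer than $p^{N}$ points.  So we can choose
$\lambda \in \FF_{p}^{N}$ outside all of them.  The assignment
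$t^{a}_{k} \mapsto \lambda_{a}h$ defines a ring homomorphism
\[
\CH^{*}(X_{b}) \longrightarrow \FF_{p}[h]/(h^{p}),
\]
because for $1 \leq j \leq p$ it sends the $j$-th elementary symmetric
polynomial in $t^{a}_{1},\dots,t^{a}_{p}$ to
$\binom{p}{j}\lambda_{a}^{j}h^{j} = 0$.  It sends $\zeta$ to a nonzero multiple
of $h^{s}$, where $s < p$ is the number of split forms.  So $\zeta$ is nonzero
on $X_{b}$.
\end{proof}

Our main base variety is the following.  For $Lc \leq n$ let $D_{L}$ be the
variety of $L$-tuples $(E_{1},\dots,E_{L})$ of $c$-dimensional subspaces of
$V = K^{n}$ whose sum is direct.  Let $\cU_{1},\dots,\cU_{L}$ be the
tautological bundles, and let $\sigma_{j} = c_{1}(\cU_{j}^{\vee})$.

\begin{lemma}
\label{L:planes}
Let $S_{1},\dots,S_{r}$ be nonempty subsets of $\{1,\dots,L\}$.  Suppose that
for each $k$ at most $c(n-kc)$ of them have largest element $k$.  Then
$\prod_{i} \sum_{j \in S_{i}} \sigma_{j}$ is not torsion in $\CH^{*}(D_{L})$.
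\end{lemma}

\begin{proof}
Sending $E_{L}$ to its image in $V/(E_{1} \oplus \cdots \oplus E_{L-1})$ makes
$D_{L}$ a torsor under a vector bundle over a Grassmannian bundle over
$D_{L-1}$.  The Grassmannians have dimension $c(n-Lc)$.  On a fiber of
$D_{L} \to D_{L-1}$ the classes $\sigma_{j}$ with $j < L$ vanish, while
$\sigma_{L}$ is the pullback of the hyperplane class of the Grassmannian.  So
the product of the factors with $L \in S_{i}$ is nonzero on the fiber.  The
other factors come from $D_{L-1}$.  Since $D_{0}$ is a point, the lemma follows
from Lemma \ref{L:tower} by induction on $L$.
\end{proof}

\section{A determinant of order 14}
\label{S:14}

The simplest use of Theorem \ref{T:zeros} already separates the two ranks.

\begin{theorem}
\label{T:14}
Let $P,P'$ be generic $7 \times 4$ matrices and $Q,Q'$ generic $7 \times 5$
matrices.  As a multilinear form in the $14$ rows, the determinant
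\[
\Delta = \det \begin{pmatrix} P & Q & 0 \\ P' & 0 & Q' \end{pmatrix}
\]
has strength at most $3$ and partition rank $6$.
\end{theorem}

\begin{proof}
Take $n = 4$, $c = 2$ and $p = 7$ in Definition \ref{D:pluecker}.  Let $x^{1}$
and $x^{2}$ be the rows of $(P\ Q)$ and of $(P'\ Q')$, and let
$u_{j} = \pi(x^{j})$.  Then $\Delta = \pm u_{1} \wedge u_{2}$ in
$\Lambda^{4}V = K$.  In coordinates this is a multilinear expansion with six
terms.  The quadratic form
\[
\Pf(\omega) = \omega_{12}\omega_{34} - \omega_{13}\omega_{24}
+ \omega_{14}\omega_{23}
\]
on $\Lambda^{2}V$ vanishes on decomposable elements, and its polarization is
the wedge product.  So Lemma \ref{L:pluecker}(a) gives
$\Delta = \pm\Pf(u_{1}+u_{2})$.  The coordinates of $u_{1}+u_{2}$ are
homogeneous of degree $7$, so we have $\str(\Delta) \leq 3$.

Suppose that $\Delta$ has a multilinear expansion with at most five terms.  The
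six coordinates of $\pi$ are linearly independent, and the wedge product on
$\Lambda^{2}V$ is nondegenerate.  So $\Delta$ has rank $6$ as a bilinear form on
$W^{\otimes 7} \times W^{\otimes 7}$, and the terms cannot all be of the shape
$f(x^{1})g(x^{2})$.  Hence at most four are of this shape.  From each of these
we choose the factor $f(x^{1})$.  From each other term we choose either factor,
and it is split.

We apply Theorem \ref{T:zeros} over $D_{2}$ with
$\cE_{j} = \cU_{j} \oplus \OO^{5}$.  There are at most $5 < 7$ split forms.
The class \eqref{E:beta} is $\sigma_{1}^{r}$ with $r \leq 4 = c(n-c)$, which is
not torsion by Lemma \ref{L:planes}.  So the chosen factors have a common zero
at which each $x^{j}$ is a basis of $E_{j} \oplus K^{5}$ with
$V = E_{1} \oplus E_{2}$.  At this point $\Delta \neq 0$ by Lemma
\ref{L:pluecker}(b), a contradiction.
\end{proof}

The three-term expansion of the $4 \times 4$ determinant in \cite{LM} is also a
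$4 \times 4$ Pfaffian, although its factors are multilinear.

\section{The forms and their strength}
\label{S:forms}

We now define the forms used in the rest of the paper.

Fix $L \geq 2$ and $c \geq 2$ with $Lc \leq n$, and set
\begin{align*}
Y & = \Lambda^{c-1}V^{*}, & Z & = \Lambda^{(L-1)c+1}V.
\end{align*}
For $u \in \Lambda^{c}V$ define $A(u) \colon Y \to V$ by
\begin{equation}
\label{E:A}
\xi\bigl(A(u)y\bigr) = (\xi \wedge y)(u) = y(\iota_{\xi}u)
\qquad \text{for all } \xi \in V^{*}.
\end{equation}
For $u_{1},\dots,u_{L} \in \Lambda^{c}V$ define $B_{j} \colon V \to Z$ by
\begin{equation}
\label{E:B}
B_{j}v = v \wedge u_{1} \wedge \cdots \wedge u_{j-1} \wedge u_{j+1} \wedge
\cdots \wedge u_{L}.
\end{equation}
It is essential that $B_{j}$ does not depend on $u_{j}$.

Let $\varphi \colon W^{p} \to \Lambda^{c}V$ be any multilinear map, with
$p \geq 1$ and $W$ any vector space.  We define a form $T_{\varphi}$ whose
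arguments are $L$ groups $x^{1},\dots,x^{L} \in W^{p}$ of $p$ vectors each, a
vector $y = (y_{1},\dots,y_{L}) \in Y^{\oplus L}$, and a vector
$z = (z_{1},\dots,z_{L}) \in (Z^{*})^{\oplus L}$.  Putting
$u_{j} = \varphi(x^{j})$, it is
\begin{equation}
\label{E:T}
T_{\varphi} = \sum_{j=1}^{L} z_{j}\bigl( B_{j}A(u_{j})y_{j} \bigr).
\end{equation}
Every summand is linear in $y$, in $z$ and in each $u_{i}$.  So $T_{\varphi}$ is
multilinear of order $Lp+2$.

\begin{proposition}
\label{P:strength}
For the Pl\"ucker map $\pi$ we have $T_{\pi} = g(f)$, where
\begin{align}
\label{E:fg}
f & = \sum_{i=1}^{L} A(u_{i})y_{i} \in V, &
g & = \sum_{j=1}^{L} z_{j} \circ B_{j} \in V^{*}.
\end{align}
In particular we have $\str(T_{\pi}) \leq n$.
\end{proposition}

\begin{proof}
We must show that $B_{j}A(u_{i}) = 0$ for $i \neq j$.  This is clear if
$u_{i} = 0$.  Otherwise, by Lemma \ref{L:pluecker}(a), $u_{i}$ generates
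$\Lambda^{c}E$ for some $c$-dimensional $E \subset V$.  Every $\xi$ vanishing on
$E$ has $\iota_{\xi}u_{i} = 0$, so \eqref{E:A} shows that the image of
$A(u_{i})$ lies in $E$.  For $v \in E$ we have $v \wedge u_{i} = 0$, and $u_{i}$
is one of the factors in \eqref{E:B}.  Hence $B_{j}v = 0$.

The $n$ coordinates of $f$ are homogeneous of degree $p+1$, and those of $g$
are homogeneous of degree $(L-1)p+1$.  So $g(f)$ is an expansion
\eqref{E:expansion} with $n$ terms.
\end{proof}

\section{A criterion for large partition rank}
\label{S:criterion}

We keep the notation of \S\ref{S:forms}.  The next proposition bounds
$\prk(T_{\varphi})$ from below in terms of $\varphi$ alone.

\begin{proposition}
\label{P:criterion}
Let $R < L\bigl(n-(L-1)c\bigr)$ be an integer with the following two
properties.
\begin{enumerate}
\item
Any $R$ forms, each multilinear in a nonempty set of the variables $x^{j}_{k}$,
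have a common zero with
$\varphi(x^{1}) \wedge \cdots \wedge \varphi(x^{L}) \neq 0$.
\item
For every nonzero $\xi \in V^{*}$, any $R$ forms, each multilinear in a nonempty
set of the variables of a single group $x$, have a common zero with
$\iota_{\xi}\varphi(x) \neq 0$.
\end{enumerate}
Then we have $\prk(T_{\varphi}) > R$.
\end{proposition}

Zero forms are allowed, so (1) and (2) also apply to fewer than $R$ forms.

\begin{proof}
Suppose that $T_{\varphi}$ has a multilinear expansion with at most $R$ terms.
From each term choose the factor $G_{i}$ which does not contain $y$.  At every
common zero $(x^{1},\dots,x^{L},z)$ of the $G_{i}$ the form $T_{\varphi}$
vanishes for all $y$.  We construct a common zero for which this fails.

First, by (1) we can choose $x^{1},\dots,x^{L}$ so that the $G_{i}$ which do not
contain $z$ vanish, and so that $u_{1} \wedge \cdots \wedge u_{L} \neq 0$.  By
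Lemma \ref{L:wedge}(a) every $B_{j}$ then has rank at least $n-(L-1)c$.  So the
linear map
\[
(Z^{*})^{\oplus L} \longrightarrow (V^{*})^{\oplus L}, \qquad
z \longmapsto (z_{1} \circ B_{1}, \dots, z_{L} \circ B_{L})
\]
has rank greater than $R$.

Second, the remaining $G_{i}$ now impose at most $R$ linear conditions on $z$.
So we can choose $z$ satisfying them and an index $j$ with
$\xi = z_{j} \circ B_{j} \neq 0$.  At this stage all the $G_{i}$ vanish.

Third, we keep $z$ and the $x^{i}$ with $i \neq j$, and we choose the group
$x^{j}$ again.  This changes neither $B_{j}$ nor $\xi$.  The $G_{i}$ which
contain no variable of the $j$-th group remain zero.  Each of the others
becomes a multilinear form in a nonempty set of the variables of that group.
By (2) we can choose the new $x^{j}$ so that these vanish too, and so that
$\iota_{\xi}u_{j} \neq 0$.

Now take $y$ with $y_{i} = 0$ for $i \neq j$.  By \eqref{E:T} and \eqref{E:A} we
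have
\[
T_{\varphi} = \xi\bigl(A(u_{j})y_{j}\bigr) = y_{j}(\iota_{\xi}u_{j}),
\]
and this is nonzero for a suitable $y_{j}$.
\end{proof}

\section{The dependence on the order}
\label{S:order}

When $c$ is large, the Grassmannians are large enough for Theorem
\ref{T:zeros} to give both hypotheses of Proposition \ref{P:criterion}
directly.

\begin{theorem}
\label{T:order}
Let $L \geq 3$, and let $p > L^{3}$ be a prime.  There is a multilinear form
$T$ of order $Lp+2$ with $\str(T) \leq 2L^{2}$ and $\prk(T) > L^{3}$.
\end{theorem}

\begin{proof}
Take $c = L$ and $n = 2L^{2}$, and let $T = T_{\pi}$ for the Pl\"ucker map $\pi$.
Proposition \ref{P:strength} gives $\str(T) \leq 2L^{2}$.  We apply Proposition
\ref{P:criterion} with $R = L^{3}$, which is less than
$L(n-(L-1)c) = L^{3}+L^{2}$.  Since $R < p$, any $R$ forms include fewer than
$p$ split ones.

For property (1) we use Theorem \ref{T:zeros} over $D_{L}$ with
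$\cE_{j} = \cU_{j} \oplus \OO^{p-c}$.  For all $k \leq L$ we have
$c(n-kc) \geq L^{3} = R$.  So the class \eqref{E:beta} is not torsion by Lemma
\ref{L:planes}.  We get a common zero at which each $x^{j}$ is a basis of
$E_{j} \oplus K^{p-c}$ and the sum of the $E_{j}$ is direct.  By Lemma
\ref{L:pluecker}(b) the wedge product of the $\pi(x^{j})$ is nonzero.

For property (2) choose $e \in V$ with $\xi(e) = 1$.  We use Theorem
\ref{T:zeros} over $B = \Gr(c-1,\ker\xi)$ with the single bundle
$\cE = \OO e \oplus \cU \oplus \OO^{p-c}$, where $\cU$ is the tautological
bundle.  The class $c_{1}(\cE^{\vee})$ is ample, and for $L \geq 3$ we have
\[
\dim B = (c-1)(n-c) = L(L-1)(2L-1) \geq L^{3} = R.
\]
So \eqref{E:beta} is again not torsion.  At the resulting common zero we have
$\pi(x) = e \wedge w$ with $0 \neq w \in \Lambda^{c-1}(\ker\xi)$.  Hence
$\iota_{\xi}\pi(x) = w \neq 0$.
\end{proof}

\begin{corollary}
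\label{C:order}
For every field $K$ and every $d \geq 2$ we have
$C_{K}(d) \geq \frac14 d^{1/4}$.
\end{corollary}

To reach every $d$ we need a way of raising the order by one.

\begin{lemma}
\label{L:pad}
Let $T$ be a multilinear form of order at least $2$ whose last argument lies in
$U$, and let $N = \prk(T)$.  Let $T'$ be obtained by substituting $Mw$ for this
argument, where $M \in \Hom(K^{N},U)$ and $w \in K^{N}$ are two new arguments.
Then $\prk(T') \geq N$.
\end{lemma}

\begin{proof}
Suppose that $T'$ has a multilinear expansion with fewer than $N$ terms.  Fix
$w \neq 0$ at which all the factors depending on $w$ alone vanish, and a linear
form $\lambda$ with $\lambda(w) = 1$.  Substituting $M = v \otimes \lambda$ with
$v \in U$ gives back $T$.  In every surviving term both factors still contain
an argument.  So $T$ has a multilinear expansion with fewer than $N$ terms, a
contradiction.
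\end{proof}

\begin{proof}[Proof of Corollary \ref{C:order}]
We always have $C_{K}(d) \geq 1$, so we may assume $d > 256$.  Let $L \geq 3$ be
the largest integer with $2L^{4}+2 \leq d$.  Then we have
$d \leq 2(L+1)^{4}+1 \leq 16L^{4}$.  By Bertrand's postulate there is a prime
$p$ with $L^{3} < p \leq 2L^{3}$.  The form of Theorem \ref{T:order} has order
$Lp+2 \leq d$.

We apply Lemma \ref{L:pad} repeatedly, beginning with the argument $z$, until
the order is $d$.  This replaces $z$ by a product $M_{1} \cdots M_{k}w$, and the
partition rank remains greater than $L^{3}$.  In \eqref{E:fg} the vector $f$ is
independent of $z$, and $g$ is linear in $z$.  So both remain homogeneous, and
the strength remains at most $2L^{2}$.  The new form and this expansion are
defined over the prime field.  Hence for every $K$ we have
$C_{K}(d) \geq L/2 \geq \frac14 d^{1/4}$.
\end{proof}

\section{The quadratic gap}
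\label{S:quadratic}

To make $L$ proportional to $n$ we have to keep $c$ bounded.  The Grassmannians
are then too small for the argument of \S\ref{S:order}, and we compensate by
taking $p$ much larger.

\begin{theorem}
\label{T:quadratic}
For every $n \geq 12$ divisible by $6$ there is a multilinear form $T$ with
$\str(T) \leq n$ and $\prk(T) > n^{2}/12$.
\end{theorem}

Let $\Theta(u_{1},\dots,u_{L},y,z)$ be the form \eqref{E:T} with the $u_{j}$
themselves as arguments, ranging over all of $\Lambda^{c}V$.  Thus
$\Theta = T_{\varphi}$ for $p = 1$ and $\varphi$ the identity.  We first bound
the partition rank of $\Theta$.  Then we show that substituting Pl\"ucker maps
with many rows does not lower it.

\begin{lemma}
\label{L:Theta}
For $c = 3$ and $n = 6L$ we have $\prk(\Theta) > 3L^{2}$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{P:criterion} with $R = 3L^{2}$, which is less than
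$L(n-(L-1)c) = 3L^{2}+3L$.

For property (1) we choose $u_{1},\dots,u_{L}$ in turn.  Suppose that
$w = u_{1} \wedge \cdots \wedge u_{k-1} \neq 0$, with $w = 1$ for $k=1$.  The
given forms whose last variable is $u_{k}$ impose at most $R$ linear conditions
on $u_{k}$.  By Lemma \ref{L:wedge}(a) the map $u_{k} \mapsto u_{k} \wedge w$
has rank at least $\binom{3L+3}{3} > R$.  So some $u_{k}$ satisfies the
conditions and has $u_{k} \wedge w \neq 0$.

Property (2) holds because $\iota_{\xi}$ has rank $\binom{6L-1}{2} > R$ by Lemma
\ref{L:wedge}(b).
\end{proof}

\begin{lemma}
\label{L:substitute}
Let $m$ be the product of the dimensions of the $L+2$ spaces on which $\Theta$
is defined.  If $p \geq c$ is a prime with $p > m\prk(\Theta)$, then
$\prk(T_{\pi}) \geq \prk(\Theta)$.
\end{lemma}

\begin{proof}
Suppose that $T_{\pi}$ has a multilinear expansion with $R < \prk(\Theta)$
terms.  Call a term \emph{bad} if some group $x^{j}$ has members in both of its
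factors.  We will evaluate the expansion on a finite grid on which the bad
terms vanish.

Introduce a new group of variables $x^{j,I} \in W^{p}$ for each $j \leq L$ and
each $c$-element subset $I \subset \{1,\dots,n\}$.  Fix bases of $Y^{\oplus L}$
and $(Z^{*})^{\oplus L}$.  The grid consists of the $m$ points
\begin{equation}
\label{E:grid}
(x^{1,I_{1}}, \dots, x^{L,I_{L}}, y, z)
\end{equation}
with $y$ and $z$ basis vectors.  Choose one factor from each bad term, and
evaluate it at every point of the grid.  This gives at most $Rm < p$
multilinear forms in the new variables, and all of them are split.

We apply Theorem \ref{T:zeros} with $B$ a point and with the subspaces
$\langle e_{i} : i \in I \rangle \oplus K^{p-c}$ of $W$.  The class
\eqref{E:beta} is $1$.  So we can choose the $x^{j,I}$ to be bases of these
subspaces in such a way that every bad term vanishes on the whole grid.  By
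Lemma \ref{L:pluecker}(b), $\pi(x^{j,I})$ is a nonzero multiple of $e_{I}$.
Rescaling one vector in each group preserves the vanishing, so we may assume
that $\pi(x^{j,I}) = e_{I}$.

The value of $T_{\pi}$ at \eqref{E:grid} is now the coefficient
$\Theta(e_{I_{1}},\dots,e_{I_{L}},y,z)$ of $\Theta$.  The value of a term which
is not bad is a function of a nonempty proper subset of the indices
$I_{1},\dots,I_{L},y,z$, times a function of the remaining indices.  Extending
these functions multilinearly gives a multilinear expansion of $\Theta$ with at
most $R$ terms, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quadratic}]
Take $c = 3$ and $L = n/6$, and let $p$ be a prime as in Lemma
\ref{L:substitute}.  Proposition \ref{P:strength} gives $\str(T_{\pi}) \leq n$.
Lemmas \ref{L:Theta} and \ref{L:substitute} give
$\prk(T_{\pi}) > 3L^{2} = n^{2}/12$.
\end{proof}

\section{Expansions without cancellation}
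\label{S:cancel}

We finish by showing that the exponent $2$ in Theorem \ref{T:quadratic} is the
best which expansions like \eqref{E:fg} can give.

Write an expansion \eqref{E:expansion} of a multilinear form of order $d$ as
$T = g(f)$, with $f$ taking values in $K^{r}$ and $g$ in its dual.  Let
$f = \sum f_{\alpha}$ and $g = \sum g_{\beta}$ be the decompositions by
multidegree $\alpha,\beta \in \ZZ^{d}$, and let $\mathbf 1 = (1,\dots,1)$.  We say
that the expansion is \emph{without cancellation} if
$g_{\beta}(f_{\alpha}) = 0$ whenever $\alpha + \beta \neq \mathbf 1$.  The
expansion \eqref{E:fg} has this property because $B_{j}A(u_{i}) = 0$ for
$i \neq j$.

\begin{proposition}
\label{P:cancel}
If a multilinear form $T$ has an expansion without cancellation with $r$
terms, then $\prk(T) \leq r^{2}$.
\end{proposition}

\begin{proof}
The matrix $\bigl( g_{\mathbf 1 - \gamma}(f_{\alpha}) \bigr)$, indexed by
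$\alpha,\gamma \in \{0,1\}^{d}$, is diagonal with trace $T$.  It has rank at
most $r$ over the field of rational functions, so at most $r$ of its diagonal
entries are nonzero.  Each of these is a sum of $r$ products of multilinear
forms in complementary sets of arguments.  Both sets are nonempty because $f$
and $g$ have no constant terms.
\end{proof}

\end{document}
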